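\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Efficient estimation of all bounded linear functionals for compound Poisson processes observed at low frequency}
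\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A compound Poisson process in $\R^d$ is observed at low frequency. We show that the integral of every bounded measurable function with respect to the jump measure can be estimated at the parametric rate and with the efficient variance. No moment, smoothness, support or small intensity condition is needed, and the bounds are uniform in the function, the jump distribution and the dimension. The corresponding statement fails at every L\'evy process with a Gaussian part or infinite activity. We also obtain the exact asymptotic minimax risk, a Donsker theorem for all jump distributions and an oracle inequality.

\noindent The main tool is a new stability inequality for the convolution exponential. It implies that, for bounded intensities, the Kolmogorov distance between two jump measures is equivalent to the Kolmogorov distance between their compound Poisson laws.
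\end{abstract}

\section{Introduction}

If the whole path of a compound Poisson process is observed, its jump measure $\nu$ is estimated by counting. For every bounded measurable $f$ this gives an estimator of $\int f\,\dd\nu$ with the parametric rate, whatever the jump distribution and the dimension. At low frequency one only sees $n$ increments over intervals of a fixed length $\Delta$, each of them the sum of an unknown number of jumps. We ask whether the same universal statement is true for such data.

Recovering $\nu$ from the increments is known as decompounding. \citet{BG} treat positive jumps by a logarithmic convolution series. Their limit theorem holds in an exponentially weighted norm, and the weight can be dropped if the intensity $\lambda$ satisfies $\lambda\Delta<\log 2$. Most later work passes through the empirical characteristic function, see \citet{BR}, \citet{EGS}, \citet{NeR}, \citet{CGC} and \citet{CocaB}. Along these lines, \citet{Kappus} takes up the estimation of arbitrary linear functionals for real-valued processes of finite variation. Her rates depend on the smoothness of the functional and of the jump measure, and her oracle inequality assumes an exponential moment.

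Parametric rates are known for special functionals. \citet{NiR} prove a Donsker theorem for the L\'evy distribution function away from the origin, and \citet{Trabs} computes the information bound. The result closest to ours is the efficient Donsker theorem on the whole real line of \citet{CocaA}. There $\nu$ has a logarithmic moment and is the sum of a lattice measure and an absolutely continuous measure with a logarithmic modulus of continuity. \citet{NS} prove Bernstein--von Mises theorems for smooth densities on the circle when $\lambda\Delta<\pi$. In several dimensions, \citet{GMS} obtain Hellinger rates for the law of the increments, and \citet{Nguyen} estimates smooth jump densities on a cube when $\lambda\Delta<\pi/2$.

We answer the above question in the affirmative. For every $\gamma<1$ and every bounded measurable $f$ on $\R^d$, we construct an estimator with
\[
\hat\theta_n(f)=\int f\,\dd\nu+\frac1n\sum_{i=1}^n\psi_f(Z_i)+O\big(\|f\|_\infty n^{-\gamma}\big)
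\]
in every $L^q$, where the $Z_i$ are the increments and $\psi_f$ is the efficient influence function (Theorem~\ref{thm:main}). The constant in the remainder depends on the process only through an upper bound on $\lambda\Delta$. This bound is arbitrary and need not be known. To our knowledge, even uniform consistency for a general bounded $f$ has not been shown before, already for $d=1$. We prove a matching lower bound, and we show that no rate at all is possible in this generality for L\'evy processes other than compound Poisson processes with drift. A Donsker theorem for every jump measure and every Vapnik--Chervonenkis class follows, as does an oracle inequality with the efficient variance.

The difficulty lies in the branch of the logarithm. On the circle $\R/\Z$, the jump measures $\pi\delta_{1/4}$ and $\pi\delta_{-1/4}$ give the same law at time one. On $\R^d$ such examples are excluded because characteristic exponents are continuous. The spectral approach makes this argument quantitative by means of tail conditions, and it needs smoothness to return from the Fourier domain. We work with the measures themselves. Theorem~\ref{thm:stab} shows that, off a hyperplane, a signed measure $h$ is controlled linearly by $e^h-\delta_0$ in any seminorm that is compatible with convolution and with restriction to slabs. It is related in spirit to the theory of idempotent measures, see \citet{Cohen} and \citet{GS}, but does not use it.

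The statistical construction borrows two known ideas. A pilot estimator is selected among measures built from subsamples, as in minimum distance estimation and sample compression \citep{DL,Ash}. Its bias is removed by $U$-statistics, as in the method of higher order influence functions \citep{RLTV}. The pilot is in general not consistent in total variation. The stability inequality shows that a high convolution power of its error is nevertheless negligible when tested with $f$.

Section~\ref{sec:model} fixes the model and the notation. Section~\ref{sec:est} contains the stability inequality, the estimator, and the upper and lower risk bounds. Adaptation is the subject of Section~\ref{sec:adapt}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Statistical model}\label{sec:model}

We observe the increments $Z_i=X_{i\Delta}-X_{(i-1)\Delta}$, $i=1,\dots,n$, of a process $X$ in $\R^d$. Our assumptions are the following.
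\begin{itemize}
\item[(A)] \textit{$X$ is a compound Poisson process. Its jump measure $\nu$ is any finite measure with $\nu(\{0\})=0$, and $\lambda:=\nu(\R^d)$.}
\item[(F)] \textit{$f:\R^d\to\R$ is bounded and Borel measurable, with $f(0)=0$.}
\end{itemize}
We want to estimate $\nu(f):=\int f\,\dd\nu$. The condition $f(0)=0$ is only a normalization, and indicator functions are always set to zero at the origin. Replacing $\nu$ by $\Delta\nu$, we assume $\Delta=1$. Let $\cN_\Lambda$ be the set of all jump measures with $\lambda\le\Lambda$.

Let $\cM$ be the Banach algebra of finite signed measures on $\R^d$ with the total variation norm $\|\cdot\|$. \emph{Products, powers and exponentials of measures are taken in the sense of convolution.} The unit is $\delta:=\delta_0$. The measure with density $\varphi$ with respect to $\mu$ is written $\varphi\cdot\mu$. For $\mu\in\cM$ put
\[
L_\mu:=\mu-\mu(\R^d)\delta,\qquad P_\mu:=e^{L_\mu}.
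\]
The $Z_i$ are independent with law $P:=P_\nu$. This law has the inverse $P^{-1}=e^{-L_\nu}$ in $\cM$, and the exponential series shows that
\begin{equation}\label{eq:dom}
\nu\le e^{\lambda}P,\qquad |P^{-1}|\le e^{2\lambda}P .
\end{equation}
Following \citet{Trabs}, define
\[
\psi_f(x):=\int f(x+y)\,P^{-1}(\dd y),\qquad \sigma^2_\nu(f):=P(\psi_f^2).
\]
Then $P(\psi_f)=f(0)=0$. By \eqref{eq:dom} and Jensen's inequality,
\begin{equation}\label{eq:psi}
\|\psi_f\|_\infty\le e^{2\lambda}\|f\|_\infty,\qquad Q(\psi_f^2)\le e^{4\lambda}(QP)(f^2)
\end{equation}
for every probability measure $Q$. The letter $c$ denotes positive absolute constants, which may change from line to line.

\section{Stability, estimation procedure and risk bounds}\label{sec:est}

\subsection{A stability inequality}

Fix a linear form $\ell$ on $\R^d$. A \emph{slab} is the preimage under $\ell$ of an interval, which may be unbounded, a single point or empty. Consider a map $[\,\cdot\,]:\cM\to[0,\infty]$ and a seminorm $S$ on $\cM$, continuous in total variation, with the following properties.
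\begin{itemize}
\item[(S1)] \textit{$\|\rho\|\le[\rho]$, $[\delta]=1$ and $[\rho\rho']\le[\rho][\rho']$. If $|\rho|\le\sum_jc_j|\rho_j|$ for a finite or countable sum with $c_j>0$, then $[\rho]\le\sum_jc_j[\rho_j]$.}
\item[(S2)] \textit{$S(\rho\mu)\le[\rho]S(\mu)$ whenever $[\rho]<\infty$.}
\item[(S3)] \textit{$S(1_I\cdot\mu)\le S(\mu)$ for every slab $I$.}
\end{itemize}
The basic example is $[\rho]=\|\rho\|$ and $S(\mu)=\sup_I|\mu(I)|$, the supremum being over all slabs.

\begin{theorem}\label{thm:stab}
Assume (S1)--(S3). Let $B\ge1$ and $h\in\cM$ with $[h]\le B$. Suppose that there are levels $\infty=r_0>r_1>\dots>r_K=0$ such that $[1_{\{r_i<|\ell|<r_{i-1}\}}\cdot h]\le1/3$ for $i=1,\dots,K$. Then
\[
S\big(1_{\{\ell\ne0\}}\cdot h\big)\le e^{c(B+K)^2}\,S\big(e^h-\delta\big).
\]
\end{theorem}

Levels are easy to find. Given $\eta>0$, let $r_i$ be the smallest $r\ge0$ with $|h|(r<|\ell|<r_{i-1})\le\eta$. If $r_i>0$, then $|h|(r_i\le|\ell|<r_{i-1})\ge\eta$. Hence
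\begin{equation}\label{eq:levels}
\big\|1_{\{r_i<|\ell|<r_{i-1}\}}\cdot h\big\|\le\eta\quad\text{for }i=1,\dots,K,\qquad K\le1+\|h\|/\eta .
\end{equation}

Let $\|\mu\|_\cH$ be the supremum of $|\mu(H)|$ over all half-spaces $H$. For $d=1$ this is the Kolmogorov norm.

\begin{corollary}\label{cor:kolm}
For all $d$, all $\Lambda$ and all $\nu,\nu'\in\cN_\Lambda$,
\[
\tfrac12\|P_\nu-P_{\nu'}\|_\cH\le\|\nu-\nu'\|_\cH\le e^{c(1+\Lambda)^2}\|P_\nu-P_{\nu'}\|_\cH .
\]
Moreover, $\|\delta_bP_\nu-P_{\nu'}\|_\cH\ge e^{-c(1+\Lambda)^2}$ for every $b\ne0$.
\end{corollary}

\noindent\textit{Discussion:} The corollary carries the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart} over to decompounding. Let $d=1$ and $\varepsilon_n=(\log(2/\alpha)/(2n))^{1/2}$. Consider all $\nu'\in\cN_\Lambda$ for which $P_{\nu'}$ is within Kolmogorov distance $\varepsilon_n$ of the empirical law. For every $n$ and every $\nu\in\cN_\Lambda$, this set contains $\nu$ with probability at least $1-\alpha$, and its diameter is at most $2e^{c(1+\Lambda)^2}\varepsilon_n$.

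The last assertion shows that an unknown drift $b$ can be found exactly. Project the data on a random direction $\ell$. Outside an event of exponentially small probability, $b$ occurs among the $Z_i$, and the empirical law of the $\ell(Z_i)$ is within $\frac13e^{-c(1+\Lambda)^2}$ of their true law. Then $b$ is the only observed value $z$ for which some $\delta_{\ell(z)}P_{\nu'}$ with $\nu'\in\cN_\Lambda$ on $\R$ is that close to the empirical law. For this reason (A) contains no drift.

\subsection{The estimator and its risk}

Fix $\gamma\in(1/2,1)$ and, for the moment, an upper bound $\Lambda$ on the intensity. Put
\[
\beta:=\frac{1-\gamma}2,\qquad k:=\lceil4/\beta\rceil,\qquad m:=\lceil n^\beta\rceil,\qquad N:=\Big\lfloor\frac n{4k+4}\Big\rfloor .
\]
We assume $k\le m\le N$ and set the estimator to zero for the finitely many other $n$. Split the sample into two halves. From the first half take $Z_1,\dots,Z_m$, a reserve of $N$ observations and $k$ batches of $N$ observations, all disjoint. Let $\hat P_j$ be the empirical law of batch $j$.

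\medskip\noindent\emph{Candidates.} In view of \eqref{eq:dom}, a suitably thinned sample from $P$ gives an empirical version of $\nu$. We therefore consider the measures
\[
\cA:=\Big\{\frac{e^\Lambda}m\sum_{i=1}^m\xi_i\delta_{Z_i}:\ \xi\in\{0,1\}^m\Big\}.
\]

\noindent\emph{Test functions.} Draw a linear form $\ell$ with independent standard normal coefficients. Form random sums $Y_1,\dots,Y_N$ as follows, with all choices independent. Each sum has $j\ge0$ terms with probability $2^{-j-1}$. For each term, a fair coin decides whether it is drawn uniformly from $Z_1,\dots,Z_m$ or is an unused observation from the reserve. For $y\in\R^d$, $J\subseteq\{1,\dots,k\}$ and slabs $I=(I_1,\dots,I_k)$, let
\[
F_{y,J,I}(x_1,\dots,x_k):=f\Big(y+\sum_{j\in J}x_j\Big)\prod_{j=1}^k1_{I_j}(x_j).
\]
Let $\cG$ consist of those $F_{y,J,I}$ for which $y\in\{Y_1,\dots,Y_N\}$ and each $I_j$ has the form $\{\ell(Y_l)\le\ell\le\ell(Y_{l'})\}$.

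\medskip\noindent\emph{Pilot estimator.} For $a\in\cA$ put
\begin{align*}
\cE_j(a)&:=\{\hat P_j-P_a\}\cup\{m^{-1/2}\delta_z:\ z\text{ in batch }j\},\\
\crit(a)&:=\max\big\{|(\mu_1\otimes\dots\otimes\mu_k)(F)|:\ F\in\cG,\ \mu_j\in\cE_j(a)\text{ for all }j\big\}.
\end{align*}
Let $\hat a$ minimize $\crit$ over $\cA$. If the reserve runs out, put $\hat a=0$.

\medskip\noindent\emph{Bias correction.} Let $U_j$ be the average of
\[
\Big(\prod_{s=1}^j\big(P_{\hat a}^{-1}\delta_{Z_{i_s}}-\delta\big)\Big)(f)
\]
over all $j$-tuples of distinct indices from the second half, and set
\[
\hat\theta^{(1)}:=\hat a(f)+\sum_{j=1}^k\frac{(-1)^{j-1}}jU_j .
\]
Define $\hat\theta^{(2)}$ by exchanging the two halves. Finally, $\hat\theta_n(f)$ is the weighted mean of $\hat\theta^{(1)}$ and $\hat\theta^{(2)}$, with weights proportional to the numbers of observations in their $U$-statistics.

\medskip
The following theorem is our main result.

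\begin{theorem}\label{thm:main}
Let $\gamma\in(1/2,1)$, $\Lambda>0$ and $q\ge1$. There is a constant $C=C(\gamma,\Lambda,q)$ such that for all $n$, all $d$, all $\nu\in\cN_\Lambda$ and all $f$ satisfying (F),
\begin{equation}\label{eq:main}
\Big(\E\Big|\hat\theta_n(f)-\nu(f)-\frac1n\sum_{i=1}^n\psi_f(Z_i)\Big|^q\Big)^{1/q}\le C\|f\|_\infty\,n^{-\gamma}.
\end{equation}
There is also an estimator which depends only on the data, $f$ and $\gamma$, and which satisfies \eqref{eq:main} for all $\Lambda$ and $q$ simultaneously.
\end{theorem}

\noindent\textit{Discussion:} By Jensen's inequality, \eqref{eq:main} remains true if the estimator is averaged over the auxiliary randomization. The theorem describes what is statistically possible, and we do not claim that the procedure is practical. It searches through $2^m$ candidates, the pilot depends on $f$, and our constant $C$ grows very fast with $\Lambda$. The leading term, however, is optimal, as we show next.

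\subsection{Lower bounds and the exact minimax risk}

Write $\nabla_xf:=f(\cdot+x)-f$. Infima over $T$ are taken over all estimators based on $n$ increments.

\begin{theorem}\label{thm:lower}
Assume (A) and (F).
\begin{itemize}
\item[(i)] The variance has the expansion
\[
\sigma_\nu^2(f)=\sum_{j\ge1}\frac1{j!}\int\big(\nabla_{x_1}\cdots\nabla_{x_j}f(0)\big)^2\,\nu(\dd x_1)\cdots\nu(\dd x_j).
\]
\item[(ii)] For every $n$ and every $\varrho>0$,
\[
\inf_T\sup_{\|\nu'-\nu\|\le\varrho}\E_{\nu'}\big|T-\nu'(f)\big|^2\ge\frac{\sigma^2_\nu(f)}{n+4\pi^2e^{4\lambda}\varrho^{-2}} .
\]
\item[(iii)] Let $V(f,\Lambda):=\sup_{\nu\in\cN_\Lambda}\sigma_\nu^2(f)$. With a constant $C$ depending only on $\Lambda$,
\[
\Big|\,n\inf_T\sup_{\nu\in\cN_\Lambda}\E_\nu\big|T-\nu(f)\big|^2-V(f,\Lambda)\Big|\le C\|f\|_\infty^2\,n^{-1/3}.
\]
For every Borel set $A$ we have $V(1_A,\Lambda)\le(e^{4\Lambda}-1)/4$, with equality if $d=1$ and $A$ is the set of odd integers.
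\end{itemize}
\end{theorem}

Asymptotic versions of (ii), under regularity conditions on $\nu$, are due to \citet{Trabs} and \citet{NS}, and we use the least favourable direction of the latter paper. Part (i) is an instance of the Fock space isometry for Poisson processes, see \citet{LP}. Its first term $\nu(f^2)$ is the variance under continuous observation, so the remaining terms are the exact price of low frequency sampling.

The next result shows that the restriction to compound Poisson processes is necessary.

\begin{theorem}\label{thm:converse}
Let $X$ be a L\'evy process in $\R^d$ with a nonzero Gaussian part or an infinite L\'evy measure. Let $U$ be an open ball whose closure does not contain the origin, let $\varepsilon>0$, and let $0<\varrho_n\to0$. Then there is a continuous $f$, vanishing outside $U$, such that
\[
\limsup_{n\to\infty}\ \varrho_n^{-1}\inf_T\sup_{X'}\E_{X'}\big|T-\nu'(f)\big|=\infty .
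\]
Here $X'$ runs through the sums of $X$ and an independent compound Poisson process of intensity at most $2\varepsilon$, and $\nu'$ is the L\'evy measure of $X'$.
\end{theorem}

\subsection{A Donsker theorem}

A class $\cC$ of Borel sets is \emph{pointwise measurable} if all its indicators are pointwise limits of sequences of indicators from a fixed countable subclass. The lower orthants $(-\infty,t]$, $t\in\R^d$, form a pointwise measurable Vapnik--Chervonenkis class.

\begin{theorem}\label{thm:donsker}
Let $\cC$ be a pointwise measurable Vapnik--Chervonenkis class in $\R^d$. There are estimators $\hat\nu_n(A)$, $A\in\cC$, such that for every finite jump measure $\nu$ the process $\sqrt n(\hat\nu_n-\nu)$ converges in law in $\ell^\infty(\cC)$ to a tight centred Gaussian process with covariance $P(\psi_{1_A}\psi_{1_{A'}})$.
\end{theorem}

For half-lines this is the limit obtained by \citet{CocaA}, now without any condition on $\nu$. Singular continuous jump laws, dense sets of atoms and arbitrarily heavy tails are all covered.

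\section{Adaptive estimation}\label{sec:adapt}

Functionals such as the value of a jump density are approximated by bounded ones. Let $f_1,\dots,f_M$, $M\le n$, satisfy (F), for example kernels with decreasing bandwidths. Selecting one of them is a problem of model selection with unknown variance, as studied by \citet{Kappus}. Because the remainder in \eqref{eq:main} is almost of order $1/n$, the unknown variances can be replaced by the spread of estimates from subsamples. This way of avoiding variance estimation is in the spirit of \citet{KBW}.

Fix $1/2<\gamma<\gamma'<1$. Form $G:=4\lceil15\log n\rceil$ disjoint groups of $n':=\lfloor n/G\rfloor$ observations. In each group estimate $\nu(f_j)$ by the second estimator of Theorem~\ref{thm:main}, with exponent $\gamma'$. Let $T_j^-$ and $T_j^+$ be the $(G/4)$-th smallest and the $(G/4)$-th largest of these estimates, and put
\[
T_j:=\frac{T_j^-+T_j^+}2,\qquad w_j:=\max_{i\le j}\big(T_i^+-T_i^-+2\|f_i\|_\infty n^{-\gamma}\big).
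\]
We use a selection rule of the type in \citet{GL} and \citet{Kappus}:
\[
\hat\jmath:=\argmin_{j\le M}\Big\{\max_{i\ge j}\big(|T_i-T_j|-w_i\big)_++w_j\Big\}.
\]

\begin{theorem}\label{thm:adapt}
Let $\nu\in\cN_\Lambda$ and $n\ge n_0(\gamma,\gamma',\Lambda)$. With probability at least $1-1/n$, for every target $\theta\in\R$,
\[
|T_{\hat\jmath}-\theta|\le c\,\min_{j\le M}\Big\{\max_{i\ge j}|\nu(f_i)-\theta|+\max_{i\le j}\Big(\sigma_\nu(f_i)\sqrt{\frac{\log n}n}+\|f_i\|_\infty n^{-\gamma}\Big)\Big\}.
\]
\end{theorem}

\noindent\textit{Discussion:} The oracle inequality of \citet{Kappus} is in expectation and also covers infinite activity. For compound Poisson processes, Theorem~\ref{thm:adapt} needs neither moments nor a priori constants, holds in any dimension, and involves the efficient variance with a single factor $\log n$.

Suppose that $\nu$ has a bounded density which is H\"older regular of order $s$ near a point. Take a bounded, compactly supported kernel of sufficient order and dyadic bandwidths $b$. By \eqref{eq:psi}, the variance is $O(b^{-d})$. If $\gamma\ge(s+d)/(2s+d)$, the density at that point is thus estimated at the rate $(\log n/n)^{s/(2s+d)}$, which is the usual adaptive rate for directly observed jumps.

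\section{Proofs}\label{sec:proofs}

\subsection{The stability inequality}

\subsubsection{Preliminaries}

Write $\mu^{>r}:=1_{\{|\ell|>r\}}\cdot\mu$. Define $\mu^{\ge r}$ likewise for $r>0$, with the convention $\mu^{\ge0}:=\mu^{>0}$. By (S3), these operations increase $S$ by a factor of at most $2$. By (S1), restricting a measure to a set does not increase $[\,\cdot\,]$, and $[\sum_jc_j\rho^j]\le\sum_j|c_j|[\rho]^j$. In particular,
\begin{equation}\label{eq:exp}
[e^\rho]\le e^{[\rho]},\qquad S(e^\rho-\delta)\le e^{[\rho]}S(\rho).
\end{equation}
For $r>0$ we also have
\begin{equation}\label{eq:mult}
S\big(1_{\{|\ell|\le r\}}\ell\cdot\mu\big)\le2rS(\mu),\qquad S\big(1_{\{|\ell|\ge r\}}\tfrac1\ell\cdot\mu\big)\le\frac2rS(\mu).
\end{equation}
Indeed, the two densities equal
\[
\int_0^r\big(1_{\{t<\ell\le r\}}-1_{\{t<-\ell\le r\}}\big)\,\dd t\qquad\text{and}\qquad\int_0^{1/r}\big(1_{\{r\le\ell<1/t\}}-1_{\{r\le-\ell<1/t\}}\big)\,\dd t .
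\]
Their Riemann sums converge uniformly, so \eqref{eq:mult} follows from (S3) and the continuity of $S$.

We remove the mass of $h$ from the outside inwards. One step is provided by the following lemma.

\begin{lemma}\label{lem:shell}
Let $B\ge1$, $r\ge0$ and $z\in\cM$ with $[z]\le B$, $[z^{>r}]\le1/3$ and $S(z^{>0})\le D$. Let $M$ be an integer with $2^M\ge4e^{6B}$. Then
\[
S(z^{\ge r})\le49e^{8B}M^3\tau,\qquad\text{where }\tau:=S(e^z-\delta)+2^{-M}D .
\]
\end{lemma}

\begin{proof}
Let $z_0$, $u$ and $v$ be the restrictions of $z$ to $\{\ell=0\}$, $\{0<|\ell|\le r\}$ and $\{|\ell|>r\}$. Then $S(u)\le D$ and $S(v)\le2D$. The measure $\alpha:=e^{-v}-\delta$ satisfies $[\alpha]\le e^{1/3}-1<1/2$ and $S(\alpha)\le3D$.

\emph{Step 1: the far part of $\alpha$ is small.} We have
\[
\alpha=\Big(e^{z_0}\sum_{j\le M}\frac{u^j}{j!}-\delta\Big)+e^{z_0}\sum_{j>M}\frac{u^j}{j!}-e^{-v}(e^z-\delta).
\]
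The first term is carried by $\{|\ell|\le Mr\}$. Since $S(u^j)\le B^{j-1}D$ and $\sum_{j>M}B^{j-1}/j!\le2^{-M}e^{2B}$, it follows that
\[
S(\alpha^{>Mr})\le2e^{3B}\tau .
\]

\emph{Step 2: $v$ is close to a measure on which $\ell$ is bounded.} As $\|v\|\le1/3$, the logarithmic series gives $v=\sum_{j\ge1}(-\alpha)^j/j$. Put
\[
\tilde\alpha:=\alpha-\alpha^{>Mr},\qquad\tilde v:=\sum_{j=1}^M\frac{(-\tilde\alpha)^j}j .
\]
Then $\tilde v$ is carried by $\{|\ell|\le M^2r\}$, and $[\tilde v]\le\log2$. We have $S(\alpha^j-\tilde\alpha^j)\le j2^{1-j}S(\alpha^{>Mr})$ and $S(\alpha^j)\le2^{1-j}S(\alpha)$. Hence
\begin{equation}\label{eq:vv}
S(v-\tilde v)\le4e^{3B}\tau+6\cdot2^{-M}D\le5e^{3B}\tau .
\end{equation}
If $r=0$, then $z^{>0}=(v-\tilde v)^{>0}$ and we are done. From now on let $r>0$.

\emph{Step 3: multiplication by $\ell$.} The measure $\tilde z:=z_0+u+\tilde v$ is carried by $\{|\ell|\le M^2r\}$, and $[\tilde z]\le2B$. From $e^{\tilde z}-\delta=e^z(e^{\tilde v-v}-\delta)+(e^z-\delta)$, \eqref{eq:exp} and \eqref{eq:vv} we get
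\[
S(e^{\tilde z}-\delta)\le6e^{6B}\tau .
\]
Let $y:=\ell\cdot\tilde z\in\cM$. By linearity of $\ell$ we have $\ell\cdot\tilde z^{\,j}=jy\tilde z^{\,j-1}$, and therefore
\[
ye^{\tilde z}=\ell\cdot(e^{\tilde z}-\delta).
\]
By \eqref{eq:mult}, the restriction of this measure to $\{|\ell|\le M^3r\}$ has seminorm at most $12e^{6B}M^3r\tau$. On the complement only the terms $y\tilde z^{\,j}/j!$ with $j\ge M$ contribute. That restriction thus has seminorm at most $2S(y)\sum_{j\ge M}(2B)^j/j!\le2^{1-M}e^{4B}S(y)$. Convolving with $e^{-\tilde z}$ and using $2^M\ge4e^{6B}$, we find
\[
S(y)\le12e^{8B}M^3r\tau+\tfrac12S(y).
\]
So $S(y)\le24e^{8B}M^3r\tau$, and the second part of \eqref{eq:mult} gives $S(\tilde z^{\,\ge r})\le48e^{8B}M^3\tau$. Since $z-\tilde z=v-\tilde v$, the claim follows from \eqref{eq:vv}.
\end{proof}

\subsubsection{Proofs of Theorem \ref{thm:stab} and Corollary \ref{cor:kolm}}

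\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Let $D:=S(h^{>0})$ and $M:=\lceil c_0(B+K)^2\rceil$. If the absolute constant $c_0$ is large enough, then
\begin{equation}\label{eq:M}
(50e^{9B}M^3)^K\le2^{M-1},
\end{equation}
and in particular $2^M\ge4e^{6B}$. Put $h_0:=0$, $h_i:=h^{\ge r_i}$ for $1\le i\le K$, and
\[
t_i:=S(h_i)+S(e^h-\delta)+2^{-M}D .
\]
Apply Lemma~\ref{lem:shell} with $r=r_i$ and $z:=h-h_{i-1}$, which is the restriction of $h$ to the slab $\{|\ell|<r_{i-1}\}$. The identity
\[
e^z-\delta=e^{-h_{i-1}}(e^h-\delta)+(e^{-h_{i-1}}-\delta)
\]
shows that $\tau\le e^Bt_{i-1}$. Since $h_i=h_{i-1}+z^{\ge r_i}$, we obtain $t_i\le50e^{9B}M^3t_{i-1}$. By \eqref{eq:M},
\[
D\le t_K\le2^{M-1}t_0=2^{M-1}S(e^h-\delta)+D/2 .
\]
Thus $D\le2^MS(e^h-\delta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:kolm}}]
For $\ell\ne0$ let $S_\ell(\mu):=\sup_I|\mu(I)|$, so that $\|\mu\|_\cH\le\sup_\ell S_\ell(\mu)\le2\|\mu\|_\cH$. If $h(\R^d)=0$, then $S_\ell(h-h^{>0})=|h^{>0}(\R^d)|\le S_\ell(h^{>0})$. Theorem~\ref{thm:stab} and \eqref{eq:levels} therefore give
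\begin{equation}\label{eq:zero}
S_\ell(h)\le e^{c(1+\|h\|)^2}S_\ell(e^h-\delta)\qquad\text{whenever }h(\R^d)=0 .
\end{equation}
Take $h:=L_\nu-L_{\nu'}$. Then $\|h\|\le4\Lambda$, $e^h-\delta=P_{\nu'}^{-1}(P_\nu-P_{\nu'})$ and $\nu-\nu'=h+(\lambda-\lambda')\delta$. By Fubini's theorem, almost every hyperplane $\{\ell=0\}$ is a null set for $\nu+\nu'$, and for such $\ell$ we have $|\lambda-\lambda'|=|h(\ell=0)|\le S_\ell(h)$. This proves the upper bound. The lower bound follows from $\|h\|_\cH\le2\|\nu-\nu'\|_\cH$ and
\begin{equation}\label{eq:path}
P_\nu-P_{\nu'}=(L_\nu-L_{\nu'})\int_0^1P_{t\nu+(1-t)\nu'}\,\dd t .
\end{equation}

For the last assertion choose $\ell$ with $\ell(b)\ne0$ and write $S=S_\ell$. Let $C$ stand for factors of the form $e^{c(1+\Lambda)^2}$, and put $\varepsilon:=S(\delta_be^h-\delta)\le C\|\delta_bP_\nu-P_{\nu'}\|_\cH$. Let $\bar h$ be the image of $h$ under $x\mapsto2x$. Since $S$ is invariant under this map, $S(\delta_{2b}e^{\bar h}-\delta)=\varepsilon$. Convolution with $\delta_be^h+\delta$ gives $S(\delta_{2b}e^{2h}-\delta)\le C\varepsilon$. Together these yield $S(e^{2h-\bar h}-\delta)\le C\varepsilon$, and by \eqref{eq:zero},
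\[
S(h)=2S(h)-S(\bar h)\le S(2h-\bar h)\le C\varepsilon .
\]
Consequently $1=S(\delta_b-\delta)\le\varepsilon+S(e^h-\delta)\le C\varepsilon$.
\end{proof}

\subsection{The main risk bound}

\subsubsection{Preliminaries}

Let $\|f\|_\infty\le1$ and, without loss of generality, let $q$ be an even integer. Constants $C$ depend only on $\gamma$ and $\Lambda$, and on $q$ where a $q$-th moment is involved. We say that an event has \emph{overwhelming probability} if, for every $q$, its complement has probability at most $C(\gamma,\Lambda,q)n^{-q}$.

The number of reserve observations in one $Y_l$ has mean $1/2$ and an exponential moment. So the reserve suffices with overwhelming probability, and we may argue as if it were infinite. Given $Z_1,\dots,Z_m$, the $Y_l$ are then independent with law
\[
\Pi:=\sum_{j\ge0}2^{-j-1}\kappa^j,\qquad\text{where }\kappa:=\frac12\Big(P+\frac1m\sum_{i=1}^m\delta_{Z_i}\Big).
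\]
For every $a\in\cA$,
\begin{equation}\label{eq:Pi}
\delta\le2\Pi,\qquad\kappa\Pi\le2\Pi,\qquad\nu+a\le2e^\Lambda\kappa,\qquad P+P_a\le2\exp(2e^\Lambda\kappa)\le C\Pi .
\end{equation}

\begin{lemma}\label{lem:moment}
Let $H_1,\dots,H_m$ be independent random signed measures with $\|H_i\|\le b$. Assume that $\E H_i=0$ for all $i$ outside a set $R$ of $r$ indices. Then $H:=m^{-1}\sum_iH_i$ satisfies, for every integer $t\ge1$,
\[
\|\E H^{\otimes t}\|\le(2b)^t\min\Big(1,\frac{r+t}m\Big)^{t/2}.
\]
\end{lemma}

\begin{proof}
The measure $\E H^{\otimes t}$ is the average of $\E[H_{i_1}\otimes\dots\otimes H_{i_t}]$ over all index tuples. A term vanishes if some index outside $R$ occurs exactly once. In every other tuple, at least $t/2$ positions carry an index which lies in $R$ or has occurred before. For a uniformly distributed tuple, each position has this property with probability at most $\min(1,(r+t)/m)$, given the earlier positions. There are at most $2^t$ sets of positions.
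\end{proof}

\subsubsection{Auxiliary results}

We first show that some candidate has a small criterion.

\begin{lemma}\label{lem:good}
With overwhelming probability, $\crit(\hat a)\le1/n$.
\end{lemma}

\begin{proof}
Enlarge the probability space by variables $\xi_i\in\{0,1\}$ such that the pairs $(Z_i,\xi_i)$, $i\le m$, are independent of each other and of everything else, and $\E[\xi_i\mid Z_i]=e^{-\Lambda}\frac{\dd\nu}{\dd P}(Z_i)$. This is possible by \eqref{eq:dom}. Let $a^\circ\in\cA$ be the corresponding candidate. Then $H:=L_{a^\circ}-L_\nu$ is the mean of the centred measures $H_i=e^\Lambda\xi_i(\delta_{Z_i}-\delta)-L_\nu$, which have norm at most $4e^\Lambda$, and
\begin{equation}\label{eq:expand}
\hat P_j-P_{a^\circ}=(\hat P_j-P)-\sum_{s\ge1}\frac{PH^s}{s!}.
\end{equation}
The number $\crit(a^\circ)$ is the largest of at most $2^kN^{2k+1}(N+1)^k$ variables $W=|(\mu_1\otimes\dots\otimes\mu_k)(F)|$, each specified by a deterministic choice of indices. Fix one of them.

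The function $F$ involves at most $2k+1$ of the $Y_l$. Let $R$ be the set of indices $i\le m$ drawn for these sums. Its size $r$ has all moments bounded by constants. Condition on the randomization in the algorithm, on the reserve, on the pairs $(Z_i,\xi_i)$ with $i\in R$, and on those $k_1$ batches for which $\mu_j$ is a point mass. Then $F$ is fixed.

Insert \eqref{eq:expand} for the other $\mu_j$ and multiply out the differences. This gives at most $2^k$ terms of the form
\[
\pm\,m^{-k_1/2}\sum_{s_1,\dots,s_{k_3}\ge1}\frac1{s_1!\cdots s_{k_3}!}\Big(\bigotimes_{j\in J_2}(\hat P_j-P)\otimes H^{\otimes s}\Big)(F_{s_1,\dots,s_{k_3}}).
\]
Here $s=s_1+\dots+s_{k_3}$, $|J_2|=k_2$, $k_1+k_2+k_3=k$, and the functions $F_{s_1,\dots,s_{k_3}}$ are fixed and bounded by one. For a random signed measure $\mu$ and a fixed function $|F'|\le1$ we have $\E|\mu(F')|^q\le\|\E\mu^{\otimes q}\|$. The measures $H$ and $\hat P_j$, $j\in J_2$, are conditionally independent, and we apply Lemma~\ref{lem:moment} to each of them. Since $N\ge m$ and $s\ge k_3$, the conditional $L^q$-norm of the displayed term is at most
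\[
Cm^{-(k_1+k_2)/2}\sum_{s_1,\dots,s_{k_3}\ge1}\frac{(8e^\Lambda)^s}{s_1!\cdots s_{k_3}!}\Big(\frac{r+sq}m\Big)^{k_3/2}\le C(1+r)^{k/2}m^{-k/2}.
\]
As $m^{-k/2}\le n^{-2}$, we conclude that $\E W^q\le Cn^{-2q}$ for every $q$. Markov's inequality and a union bound show that $\crit(a^\circ)\le1/n$ with overwhelming probability.
\end{proof}

Put $p:=(1-\beta)/\gamma$ and note that $p>1$. For $J\subseteq\{1,\dots,k\}$ and $\mu_1,\dots,\mu_k\in\cM$ define
\[
S_J(\mu_1,\dots,\mu_k):=\Big(\int\sup_I\big|(\mu_1\otimes\dots\otimes\mu_k)(F_{y,J,I})\big|^p\,\Pi(\dd y)\Big)^{1/p},
\]
where $I$ runs through all $k$-tuples of slabs. By dominated convergence, intervals with rational endpoints give the same supremum, which is therefore measurable. The next lemma shows that the criterion controls these unobservable quantities.

\begin{lemma}\label{lem:cert}
With overwhelming probability, for all $a\in\cA$ and all $J$,
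\[
S_J(P-P_a,\dots,P-P_a)\le2^k\crit(a)+Cn^{-\gamma}.
\]
\end{lemma}

\begin{proof}
We shall discard at most $2^mn^C$ events of probability at most $2e^{-m}$ each. Since $m\ge n^\beta$, what remains has overwhelming probability.

\emph{Step 1: from $\hat P_j$ to $P$.} Let $\varphi$ be a function with $|\varphi|\le b$ which is independent of batch $j$, and put $\varepsilon:=m^{-1/2}$. The functions $\chi=\pm\varphi+\varepsilon|\varphi|$ satisfy $|\chi|\le2b$ and $P(\chi^2)\le4bP(|\varphi|)$. By Bernstein's inequality, outside an event of probability $2e^{-m}$, both of them satisfy
\[
(P-\hat P_j)(\chi)\le\sqrt{\frac{8bmP(|\varphi|)}N}+\frac{4bm}{3N}\le\varepsilon P(|\varphi|)+\frac{4bm}{\varepsilon N}.
\]
The terms $\varepsilon P(|\varphi|)$ cancel, and we get $|(P-\hat P_j)(\varphi)|\le\varepsilon\hat P_j(|\varphi|)+4bm^{3/2}/N$. Since $m^{3/2}/N\le Cn^{-\gamma}$,
\[
|(P-P_a)(\varphi)|\le2\max_{\mu\in\cE_j(a)}|\mu(\varphi)|+Cbn^{-\gamma}.
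\]
We use this for all $a\in\cA$, $F\in\cG$, $j\le k$ and $\mu_i\in\cE_i(a)$, $i<j$, with
\[
\varphi(x)=\big(\mu_1\otimes\dots\otimes\mu_{j-1}\otimes\delta_x\otimes(P-P_a)^{\otimes(k-j)}\big)(F).
\]
This function is independent of batch $j$ and bounded by $2^k$. Taking $j=1,\dots,k$ in turn gives
\begin{equation}\label{eq:finite}
\max_{F\in\cG}\big|(P-P_a)^{\otimes k}(F)\big|\le2^k\crit(a)+Cn^{-\gamma}.
\end{equation}

\emph{Step 2: from $\cG$ to all slabs.} Condition on $Z_1,\dots,Z_m$ and $\ell$. Each of the $N+1$ spacings of $N$ uniform variables exceeds $m/N$ with probability $(1-m/N)^N\le e^{-m}$. By the quantile transformation we may thus assume that every slab containing none of the $Y_l$ has $\Pi$-mass at most $m/N$.

Replace a slab $I_j$ by the smallest slab containing those $Y_l$ which lie in $I_j$. The new slab is empty or of the form used in $\cG$, and at most $2m/N$ of $\Pi$-mass is lost. By \eqref{eq:Pi}, $|P-P_a|\le C\Pi$. Hence \eqref{eq:finite} shows that
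\[
\Phi_{a,J}(y):=\sup_I\big|(P-P_a)^{\otimes k}(F_{y,J,I})\big|
\]
satisfies $\max_l\Phi_{a,J}(Y_l)\le2^k\crit(a)+Cn^{-\gamma}$.

\emph{Step 3: from the $Y_l$ to $\Pi$.} Under the same conditioning, $\Phi=\Phi_{a,J}$ is a fixed function bounded by $2^k$. Choose $t$ with $\Pi(\Phi>t)\le m/N\le\Pi(\Phi\ge t)$. Outside an event of probability $e^{-m}$ we have $\max_l\Phi(Y_l)\ge t$, and then
\[
\|\Phi\|_{L^p(\Pi)}\le\max_l\Phi(Y_l)+2^k(m/N)^{1/p}.
\]
By the choice of $p$, the last term is at most $Cn^{-\gamma}$.
\end{proof}

From now on we use
\[
[\rho]:=\sup\Big\{\Big\|\int\varphi(\cdot+z)\,|\rho|(\dd z)\Big\|_{L^p(\Pi)}:\ \varphi\ge0\text{ Borel},\ \|\varphi\|_{L^p(\Pi)}\le1\Big\}.
\]
This map satisfies (S1): take $\varphi=1$ for $\|\rho\|\le[\rho]$, and use $|\rho\rho'|\le|\rho||\rho'|$ and Minkowski's inequality. If $|\rho|\le\nu+a$ with $a\in\cA$, then $|\rho|\Pi\le4e^\Lambda\Pi$ by \eqref{eq:Pi}, and H\"older's inequality gives
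\begin{equation}\label{eq:holder}
[\rho]^p\le4e^\Lambda\|\rho\|^{p-1}.
\end{equation}
In particular, $[L_\nu]$ and $[L_a]$ are bounded by a constant. The same is then true for any fixed entire function of $L_\nu$, $L_a$ or $L_\nu-L_a$.

\begin{proposition}\label{prop:power}
Let $h:=L_\nu-L_{\hat a}$ and $\zeta(y):=h^k\big(f(y+\cdot)\big)$. With overwhelming probability, $\|\zeta\|_{L^p(\Pi)}\le Cn^{-\gamma}$.
\end{proposition}

\begin{proof}
Consider $S_J$ as a function of its $j$-th argument, the others being fixed. It is a seminorm which is continuous in total variation. It satisfies (S3), because intersections of slabs are slabs. To check (S2), note that shifting $x_j$ by $z$ in $F_{y,J,I}$ replaces $I_j$ by the slab $I_j-z$ and, if $j\in J$, also replaces $y$ by $y+z$. Convolving $\mu_j$ with $\rho$ therefore multiplies $S_J$ by at most $[\rho]$ if $j\in J$, and by at most $\|\rho\|\le[\rho]$ otherwise.

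Let $h'$ be the restriction of $h$ to $\R^d\setminus\{0\}$, so that $|h'|\le\nu+\hat a$. Almost surely, $\{\ell=0\}\setminus\{0\}$ is a null set for $\kappa$, and then $h^{>0}=h'$. Choose $\eta$ with $4e^\Lambda\eta^{p-1}=3^{-p}$. By \eqref{eq:levels} and \eqref{eq:holder}, $h$ satisfies the assumptions of Theorem~\ref{thm:stab} with $B,K\le C$. We apply that theorem in each of the $k$ arguments and use $e^h-\delta=P_{\hat a}^{-1}(P-P_{\hat a})$:
\[
S_J(h',\dots,h')\le CS_J(e^h-\delta,\dots,e^h-\delta)\le CS_J(P-P_{\hat a},\dots,P-P_{\hat a}).
\]
By Lemmas~\ref{lem:good} and~\ref{lem:cert}, this is at most $Cn^{-\gamma}$ with overwhelming probability. Finally, $h=h'-h'(\R^d)\delta$, so that with $I=(\R^d,\dots,\R^d)$,
\[
\zeta(y)=\sum_J(-1)^{k-|J|}(h')^{\otimes k}(F_{y,J,I}).
\]
Hence $\|\zeta\|_{L^p(\Pi)}\le\sum_JS_J(h',\dots,h')$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

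Let $\hat P$ be the empirical law of the second half. By the choice of the weights, it is enough to show that $\hat\theta^{(1)}-\nu(f)-\hat P(\psi_f)$ has $L^q$-norm at most $Cn^{-\gamma}$. This variable is bounded by a constant. So we may condition on the first half and the randomization, and assume that the bound of Proposition~\ref{prop:power} holds. Since $\Pi(\{0\})\ge1/2$, that bound gives
\begin{equation}\label{eq:eval}
\int|\zeta|\,\dd|\rho|\le2[\rho]\,\|\zeta\|_{L^p(\Pi)}\le C[\rho]\,n^{-\gamma}\qquad\text{whenever }[\rho]<\infty .
\end{equation}

Put $g:=P_{\hat a}^{-1}P-\delta=e^h-\delta$. Hoeffding's decomposition reads
\[
U_j=g^j(f)+j\big(g^{j-1}P_{\hat a}^{-1}(\hat P-P)\big)(f)+R_j ,
\]
where $R_j$ is a sum of completely degenerate $U$-statistics of orders $s=2,\dots,j$ with kernels bounded by $C$. In the $q$-th moment of such a statistic only those terms survive in which no index occurs exactly once. There are at most $Cn^{sq/2}$ of them, each at most $Cn^{-sq}$ in size. Thus $R_j$ has $L^q$-norm at most $C/n$.

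\emph{The constant terms.} Let $G_k(x):=\sum_{j=1}^k(-1)^{j-1}x^j/j$. Then $G_k(e^x-1)-x=x^kE_1(x)$ with an entire function $E_1$. Since $f(0)=0$, we have $\nu(f)=\hat a(f)+h(f)$, and hence
\[
\hat a(f)+G_k(g)(f)-\nu(f)=\big(h^kE_1(h)\big)(f)=\int\zeta\,\dd E_1(h).
\]
By \eqref{eq:eval}, this is at most $Cn^{-\gamma}$ in absolute value.

\emph{The linear terms.} From $P_{\hat a}^{-1}=(\delta+g)P^{-1}$ we get
\[
\sum_{j=1}^k(-g)^{j-1}P_{\hat a}^{-1}=\big(\delta-(-g)^k\big)P^{-1}=P^{-1}-h^k\rho ,
\]
where $\rho:=E_2(h)P^{-1}$ and $E_2(x):=((1-e^x)/x)^k$ is entire. The linear terms therefore add up to
\[
\hat P(\psi_f)-(\hat P-P)(\chi),\qquad\text{where }\chi(x):=\int\zeta(x+y)\,\rho(\dd y).
\]
We have $|\chi|\le C$, and \eqref{eq:eval}, applied to $|\rho|P$, gives $P(|\chi|)\le Cn^{-\gamma}$. So $P(\chi^2)\le Cn^{-\gamma}$. By Bernstein's inequality, the $L^q$-norm of $(\hat P-P)(\chi)$ is at most $C(n^{-(1+\gamma)/2}+n^{-1})\le Cn^{-\gamma}$. This proves \eqref{eq:main}.

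\emph{Unknown intensity.} Let $\gamma':=(1+\gamma)/2$, and let $\Lambda_n$ be the largest positive integer $j\le n$ with $C(\gamma',j,j)\le n^{\gamma'-\gamma}$. Use the estimator with parameters $\gamma'$ and $\Lambda_n$, or zero if there is no such $j$. The sequence $\Lambda_n$ depends only on $\gamma$ and tends to infinity. As soon as $\Lambda_n\ge\max(\Lambda,q)$, inequality \eqref{eq:main} holds with $C=1$. For the finitely many other $n$, the estimator is bounded by a constant. \hfill$\Box$

\subsection{Lower bounds and the Donsker theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
(i) The number $\sigma_\nu^2(f)$ is the integral of $f\otimes f$ with respect to the convolution, on $\R^{2d}$, of the law of $(Z_1,Z_1)$ and $P^{-1}\otimes P^{-1}$. Adding the exponents shows that this convolution equals
\[
\exp\Big(\int(\delta_x-\delta)\otimes(\delta_x-\delta)\,\nu(\dd x)\Big).
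\]
Now expand the exponential and use $f(0)=0$.

(ii) We may assume $\sigma:=\sigma_\nu(f)>0$. The measure $\mu:=P^{-1}(\psi_f\cdot P)$ has total mass zero, $\mu(f)=\sigma^2$ and $\|\mu\|\le e^{2\lambda}\sigma$. Let $\mu'$ be its restriction to $\R^d\setminus\{0\}$, so that $L_{\mu'}=\mu$. With $\varepsilon:=\varrho e^{-2\lambda}/(2\sigma)$, consider the jump measures
\[
\nu_t:=\nu+\varepsilon|\mu'|+t\mu',\qquad|t|\le\varepsilon .
\]
They satisfy $\|\nu_t-\nu\|\le\varrho$ and $\partial_t\nu_t(f)=\sigma^2$. Since $\nu_t\ge\nu$, the measure $Q_t:=P_{\nu_t-\nu}$ is a probability measure. The map $t\mapsto P_{\nu_t}=Q_tP$ is analytic in total variation, with derivative $P_{\nu_t}\mu=Q_t(\psi_f\cdot P)$. The score is therefore $\E[\psi_f(Z)\mid Z+Z']$ for independent $Z\sim P$ and $Z'\sim Q_t$, and the Fisher information is at most $\sigma^2$.

The prior density $\varepsilon^{-1}\cos^2(\pi t/(2\varepsilon))$ on $[-\varepsilon,\varepsilon]$ has Fisher information $\pi^2/\varepsilon^2$. By the van Trees inequality \citep{GiLe}, the Bayes risk is at least $\sigma^4/(n\sigma^2+\pi^2/\varepsilon^2)$, which is the claim.

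(iii) The upper bound is Theorem~\ref{thm:main} with $q=2$ and $\gamma=5/6$. For the lower bound put $s:=n^{-1/3}$ and apply (ii) at $(1-s)\nu$ with $\varrho=s\Lambda$. This ball lies in $\cN_\Lambda$, and by (i),
\[
\sigma^2_\nu(f)-\sigma^2_{(1-s)\nu}(f)\le s\|f\|_\infty^2\sum_{j\ge1}\frac{j(4\Lambda)^j}{j!}.
\]
Finally, $\nabla_{x_1}\cdots\nabla_{x_j}1_A(0)$ is a sum of $2^{j-1}$ terms in $\{0,1\}$ and $2^{j-1}$ terms in $\{0,-1\}$. So (i) gives $\sigma_\nu^2(1_A)\le\sum_{j\ge1}4^{j-1}\Lambda^j/j!=(e^{4\Lambda}-1)/4$. Equality holds for the odd integers and $\nu=\Lambda\delta_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:converse}}]
The law $Q$ of $X_1$ has no atoms, see Theorem 27.4 in \citet{Sato}. Let $w$ be the uniform density on $U$, and let $\omega_u$ be the measure with density $w(x)\cos\langle u,x\rangle$. The density of $Q\omega_u$ at $x$ is bounded in absolute value by
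\[
\Big|\int e^{-i\langle u,y\rangle}w(x-y)\,Q(\dd y)\Big| .
\]
By Wiener's lemma for measures without atoms, the mean of this expression over $u\in[-R,R]^d$ tends to zero as $R\to\infty$. The expression is dominated by the density of $Q\omega_0$. So the mean of $\|Q\omega_u\|$ tends to zero too, as do the means of $|\omega_u(\R^d)|$ and $|\omega_{2u}(\R^d)|$. Moreover, $|\cos|\ge\cos^2$ gives $\|\omega_u\|\ge(1+\omega_{2u}(\R^d))/2$. For each $n$ we can thus find $\mu_n=\omega_{u_n}$ with
\[
\|QL_{\mu_n}\|\le\frac1{2\varepsilon n},\qquad\|\mu_n\|\ge\frac14 .
\]
Add to $X$ a compound Poisson process with one of the two jump measures $\varepsilon(\omega_0\pm\mu_n)$. By \eqref{eq:path}, the two laws of an increment differ by at most $1/n$ in norm, and the two laws of the sample by at most $1$. Le Cam's two point bound shows that the minimax risk is at least $\varepsilon|\mu_n(f)|/2$. The functionals $\varrho_n^{-1}\mu_n$ on $C_0(U)$ have unbounded norms, so the Banach--Steinhaus theorem provides the required $f$.
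\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:donsker}}]
Set aside $n_1:=\lceil n^{3/4}\rceil$ observations. For $A\in\cC$, let $A^*$ be the first member of the countable subclass which contains the same of these observations as $A$. By Sauer's lemma there are at most $(n+1)^V$ different sets $A^*$, where $V\ge1$ bounds the dimension of $\cC$. The symmetric differences of members of $\cC$ form a Vapnik--Chervonenkis class. The $\varepsilon$-net theorem \citep{BEHW} says that all sets of such a class which miss a sample of size $n_1$ have probability $O_P(n_1^{-1}\log n_1)$, uniformly. Hence
\begin{equation}\label{eq:net}
\sup_{A\in\cC}P(A\triangle A^*)=o_P(n^{-1/2}).
\end{equation}

Let $\hat\nu_n(A)$ be the second estimator of Theorem~\ref{thm:main} for $f=1_{A^*}$ and $\gamma=3/4$, computed from the other observations. Let $\hat P$ be their empirical law. By \eqref{eq:main} with $q=8V$, the largest remainder is $O_P(n^{1/8-3/4})$. Together with \eqref{eq:dom} and \eqref{eq:net}, this gives
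\[
\sup_{A\in\cC}\big|\hat\nu_n(A)-\nu(A)-\hat P(\psi_{1_{A^*}})\big|=o_P(n^{-1/2}).
\]
By \eqref{eq:psi}, $Q((\psi_{1_A}-\psi_{1_{A'}})^2)\le e^{4\lambda}(QP)(A\triangle A')$ for every probability measure $Q$. The bounded, pointwise measurable class $\{\psi_{1_A}:A\in\cC\}$ thus has polynomial uniform covering numbers. It is $P$-Donsker by Theorem 2.5.2 in \citet{VW}. Since $P^2=P_{2\nu}$ is absolutely continuous with respect to $P$, the same inequality and \eqref{eq:net} show that $\sup_AP((\psi_{1_A}-\psi_{1_{A^*}})^2)\to0$ in probability. By asymptotic equicontinuity we may replace $A^*$ by $A$ in the last display, and the theorem follows.
\end{proof}

\subsection{Adaptive estimation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:adapt}}]
Write $\theta_j:=\nu(f_j)$, $\sigma_j:=\sigma_\nu(f_j)$ and $\varepsilon_j:=\|f_j\|_\infty n^{-\gamma}$. Let $T$ be the estimate of $\theta_j$ from one group, and let $W$ be the mean of $\psi_{f_j}$ over that group. By Theorem~\ref{thm:main}, for large $n$ the event $|T-\theta_j-W|>\varepsilon_j/2$ has probability at most $0.05$.

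Each of the events $W\le\varepsilon_j/2$ and $W\ge-\varepsilon_j/2$ has probability at least $0.45$. If $\sigma_j\sqrt{n'}>20\|\psi_{f_j}\|_\infty$, this follows from the Berry--Esseen theorem. Otherwise $W$ has standard deviation at most $20e^{2\Lambda}\|f_j\|_\infty/n'$, and it follows for large $n$ from Chebyshev's inequality. Thus each of the events $T\le\theta_j+\varepsilon_j$ and $T\ge\theta_j-\varepsilon_j$ has probability at least $0.4$. Again by Chebyshev's inequality, $|T-\theta_j|>5\sigma_j/\sqrt{n'}+\varepsilon_j$ has probability at most $0.1$.

By Hoeffding's inequality, outside an event of probability $3Me^{-2(0.15)^2G}\le1/n$, the following holds for every $j$. Each of the first two events for $T$ occurs in more than $G/4$ groups, and the third in fewer than $G/4$ groups. Then
\[
|T_j-\theta_j|\le\frac{w_j}2,\qquad w_j\le\max_{i\le j}\Big(\frac{10\sigma_i}{\sqrt{n'}}+4\varepsilon_i\Big).
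\]
Put $b_j:=\max_{i\ge j}|\theta_i-\theta|$ and $A_j:=\max_{i\ge j}(|T_i-T_j|-w_i)_+$. Since $w_j$ is nondecreasing in $j$, we have $A_j\le2b_j$. If $\hat\jmath\le j$, the definition of $\hat\jmath$ gives $|T_{\hat\jmath}-T_j|\le A_{\hat\jmath}+w_j\le A_j+2w_j$. If $\hat\jmath>j$, it gives $|T_{\hat\jmath}-T_j|\le A_j+w_{\hat\jmath}\le2A_j+w_j$. In both cases $|T_{\hat\jmath}-\theta|\le5b_j+3w_j$, which proves the theorem.
\end{proof}

\end{document}
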